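\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\begin{document}
\title[Expanding endomorphisms]{A short construction of expanding endomorphisms on fake tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Farrell and Gogolev that some fake
tori carry expanding endomorphisms. The proof works in every dimension
$d\geq 5$.
\end{abstract}
\maketitle

\section{Introduction}
An {\it expanding endomorphism} of a closed smooth manifold $M$ is a smooth
self-map $f$ whose differential strictly increases the length of every
non-zero tangent vector, with respect to some Riemannian metric. By the
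combined work of Shub~\cite{Sh}, Franks~\cite{Fr} and Gromov~\cite{Gr}, the
existence of such a map forces $M$ to be homeomorphic to an infranilmanifold.

The word ``homeomorphic'' cannot be strengthened. Farrell and Jones~\cite{FJ}
found expanding endomorphisms on connected sums of the torus
$\T^d=\R^d/\Z^d$ with exotic spheres. These manifolds are smoothly exotic but
PL standard. Later Farrell and Gogolev~\cite{FG} found examples, in each
dimension $d\geq7$, on {\it fake tori}: smooth manifolds homeomorphic to
$\T^d$ whose underlying PL manifold is not PL homeomorphic to $\T^d$. We give
a simpler proof of their result, which also covers dimensions five and six.

\begin{theorem}
In each dimension $d\geq5$ some fake torus admits an expanding endomorphism.
\end{theorem}

In~\cite{FG} the fake torus is the mapping torus of a diffeomorphism with
special isotopy properties. This diffeomorphism is obtained with the help of
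the fibering theorem, the $s$-cobordism theorem, a theorem of Hsiang and Wall,
and Hatcher's product formula for concordances. Two self-coverings are then
constructed, and a cone argument shows that their composition expands.

We do not fiber the manifold, and none of these steps is needed. Instead we
show, by regrouping a single word, that a certain fake torus is diffeomorphic
to its rescaled finite covers with distortion independent of the cover. The
covering maps are homotheties of arbitrarily large ratio, so expansion is
immediate. The only substantial results we quote are the smoothing theory of
Kirby and Siebenmann, on which~\cite{FG} also rests, and the local
contractibility of homeomorphism groups.

\begin{remark}
Several ideas are borrowed. Comparing an exotic torus with its finite covers
to obtain an expanding map goes back to~\cite{FJ}. From~\cite{FG} we take the
classifying map of the smooth structure, the use of its order two and its
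invariance under odd covers, and the idea of keeping derivatives bounded by
placing successive lifts of one deformation over disjoint intervals. Stacking
rescaled covers over geometrically shrinking intervals is a device from
Siebenmann's disproof of the Hauptvermutung~\cite[\S2]{Si}, and the regrouping
is a finite form of the Eilenberg--Mazur swindle~\cite{Ma}. Our check that the
torus is fake is the usual passage to large covers from Kirby--Siebenmann
theory.
\end{remark}

\section{Fake tori}
Fix $d\geq5$ and put $n=d-1$. A {\it slab of width $a>0$} is the space
$\T^n\times[0,a]$ equipped with a smooth structure and a Riemannian metric
(smooth for that structure), both of which are standard near the boundary. The
{\it flat slab} $S_a$ has the standard structure and metric everywhere. We use
three operations.
\begin{itemize}
\item The {\it product} $AB$ is obtained by stacking $B$ on top of $A$. Widths
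add, the product is associative, and $S_aS_b=S_{a+b}$. We write $A^r$ for the
product of $r$ copies of $A$.
\item If $A$ has width $a$, its {\it rescaling} $A'$ has width $a/3$. It is
obtained by pulling back the structure and the metric of $A$ along the covering
$$
e\colon\T^n\times[0,a/3]\to\T^n\times[0,a],\qquad e(x,t)=(3x,3t),
$$
and dividing all lengths by $3$. Thus $e\colon A'\to A$ is a smooth covering
that multiplies lengths by exactly $3$. We have $(AB)'=A'B'$ and
$S_a'=S_{a/3}$.
\item If $A$ has width $1$, its {\it closure} $\widehat A$ is obtained by
identifying $(x,0)$ with $(x,1)$. It is a smooth Riemannian manifold whose
underlying space is $\T^d$.
\end{itemize}
Given a slab $W$ of width $1$, set $W_0=W$ and $W_{j+1}=W_j'$. Then $W_j$ has
width $3^{-j}$.

Let $A$ and $B$ have the same width $a$. Call a diffeomorphism
$u\colon A\to B$ {\it admissible} if, as a homeomorphism of
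$\T^n\times[0,a]$, it is joined to the identity by a topological isotopy that
is fixed near the boundary. We write $A\approx B$ if such a diffeomorphism
exists.

\begin{prop}\label{prop}
There is a slab $W$ of width $1$ such that
\begin{enumerate}
\item $W_0W_0\approx S_2$;
\item $W_0W_1\approx S_{4/3}$;
\item $W_0\approx W_1S_{2/3}$;
\item $\widehat W$ is a fake torus.
\end{enumerate}
\end{prop}

We recall the results needed for the proof. Let $X$ be a smooth manifold
without boundary, $\dim X\geq5$, and let $K\subset X$ be closed, possibly
empty.
\begin{enumerate}
\item[(A)] Smooth structures on $X$ that agree with the given one near $K$,
taken up to isotopy fixed near $K$, correspond bijectively to homotopy classes
rel $K$ of maps $X\to Top/O$ that send $K$ to the base point. The given
structure corresponds to the constant map. The correspondence is natural:
pulling a structure back along an open embedding or a covering (of pairs)
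corresponds to precomposing its classifying map. See~\cite[Essay~I,
Theorem~4.1 and Essay~IV, Theorem~10.1]{KS}; for coverings see
also~\cite[Appendix]{FKS}.
\item[(B)] The same holds for PL structures, with $Top/PL$ in place of $Top/O$.
Passing from a smooth structure to its underlying PL structure corresponds to
composing with the canonical map $\gamma\colon Top/O\to Top/PL$. Moreover,
$Top/PL$ is a $K(\Z_2,3)$ and $\gamma$ is an isomorphism on $\pi_3$.
See~\cite[Essay~IV, \S10 and Essay~V, \S5]{KS}.
\item[(C)] A homeomorphism of a closed manifold that is sufficiently
$C^0$-close to the identity is isotopic to the identity~\cite{Ch, EK}.
\end{enumerate}

We apply (A) to a slab by extending it with the standard structure to
$X=\T^n\times\R$ and taking $K=\T^n\times(\R\setminus(0,a))$. So a slab has a
classifying map $(\T^n\times[0,a],\partial)\to(Top/O,*)$. Two slabs of equal
width satisfy $A\approx B$ when their classifying maps are homotopic rel
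boundary. By naturality, $AB$ is classified by the maps of $A$ and $B$ placed
side by side, $A'$ by the map of $A$ precomposed with $e$, and $\widehat A$ by
the map that the classifying map of $A$ induces on $\T^d$.

\begin{proof}[Proof of Proposition~\ref{prop}]
Let the based map $\alpha\colon\mathbb S^3\to Top/O$ represent the non-zero
element of $\pi_3(Top/O)\simeq\Z_2$. Say that a slab has {\it type $m$} if it
is classified by a composite
$$
\T^n\times[0,a]\xrightarrow{pr}\T^2\times[0,a]\xrightarrow{\rho}
\mathbb S^3\xrightarrow{\alpha}Top/O,
$$
where $pr$ forgets all but the first two coordinates of $\T^n$, and $\rho$
sends the boundary to the base point and has degree $m$. By (A) there is a slab
$W$ of width $1$ and type $1$; its metric is chosen using a partition of unity.

{\it Verification of properties 1--3.} Flat slabs have type $0$, and types add
under products. Rescaling multiplies the type by $9$, the degree of
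$x\mapsto3x$ on $\T^2$. By Hopf's theorem, a map $\rho$ of degree $m$ is
homotopic rel boundary to a fixed map of degree one followed by a self-map of
$\mathbb S^3$ of degree $m$. Since $\alpha$ has order two, the homotopy class
of $\alpha\circ\rho$ rel boundary depends only on the parity of $m$. Hence
$A\approx B$ whenever $A$ and $B$ have equal widths and types of equal parity.
In properties 1, 2 and 3 the widths of the two sides agree, and their types are
$(2,0)$, $(10,0)$ and $(1,9)$, respectively.

{\it Verification of property 4.} Let $\Theta$ be the PL structure on $\T^d$
underlying $\widehat W$. By (B), its class in
$[\T^d,Top/PL]=H^3(\T^d;\Z_2)$ is the pullback of the generator of
$H^3(\mathbb S^3;\Z_2)$ under the projection $\T^d\to\T^3$ followed by a map of
degree one. This class is non-zero. The covering
$$
E\colon\T^d\to\T^d,\qquad E(z)=3z,
$$
acts as the identity on cohomology with $\Z_2$ coefficients. So none of the PL
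structures $\Theta_k=(E^k)^*\Theta$ is isotopic to the standard one.

Suppose that $F\colon\T^d\to(\T^d,\Theta)$ is a PL homeomorphism. After
precomposing with a linear automorphism, we may assume that $F$ induces the
identity on $\pi_1$. Then $F$ lifts to a homeomorphism $z\mapsto z+b(z)$ of
$\R^d$, where $b$ is $\Z^d$-periodic and hence bounded. The formula
$$
F_k(z)=z+3^{-k}b(3^kz)
$$
defines a homeomorphism of $\T^d$ with $E^k\circ F_k=F\circ E^k$. Thus
$F_k\colon\T^d\to(\T^d,\Theta_k)$ is a PL homeomorphism. As $k\to\infty$, the
maps $F_k$ converge uniformly to the identity. By (C), $F_k$ is isotopic to the
identity for large $k$. Then $\Theta_k$ is isotopic to the standard structure,
a contradiction.
\end{proof}

\section{Construction of the expanding endomorphism}
Let $W$ be the slab of Proposition~\ref{prop} and let $M=\widehat W$. The cover
of $M$ given by $E^k$, with lengths divided by $3^k$, is the closure of
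$(W_k)^{3^k}$. We will map $M$ diffeomorphically onto this cover with
distortion that does not depend on $k$.

\subsection{Diffeomorphisms of bounded distortion}
For $C\geq1$, write $A\approx_CB$ if there is an admissible diffeomorphism
$u\colon A\to B$ such that
$$
C^{-1}\|v\|\leq\|Du(v)\|\leq C\|v\|\qquad\text{for all }v\in TA.
$$
This relation is reflexive and symmetric, and the constants multiply under
composition. By compactness, $A\approx B$ implies $A\approx_CB$ for some $C$.
The point of the next lemma is that products and rescalings do not increase the
constant.

\begin{lemma}\label{rules}
If $A_i\approx_CB_i$ for $i=1,\ldots,r$, then
$A_1\cdots A_r\approx_CB_1\cdots B_r$. If $A\approx_CB$, then
$A'\approx_CB'$.
\end{lemma}
\begin{proof}
Admissible diffeomorphisms and their isotopies are the identity near the
boundary, so they can be stacked. This gives the first claim.

For the second, let $u\colon A\to B$ realize $A\approx_CB$. Lift the isotopy
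from the identity to $u$ through the covering $e$, starting at the identity.
By uniqueness of path lifting, the lifted isotopy is fixed near the boundary.
It ends at a homeomorphism $u'$ with $e\circ u'=u\circ e$. Both
$e\colon A'\to A$ and $e\colon B'\to B$ are local diffeomorphisms that multiply
lengths by $3$. Hence $u'\colon A'\to B'$ is an admissible diffeomorphism, and
its differential satisfies the same bounds as that of $u$.
\end{proof}

\subsection{Comparison of $M$ with its covers}
Fix a constant $C$ that works for each of properties 1--3 of
Proposition~\ref{prop}. Rescaling properties 1 and 2 repeatedly, we get from
Lemma~\ref{rules} that
\begin{equation}\label{cancel}
W_jW_j\approx_CS_{2/3^j}\quad\text{and}\quad
W_jW_{j+1}\approx_CS_{4/3^{j+1}}\qquad\text{for all }j\geq0.
\end{equation}

\begin{lemma}\label{swindle}
For every $k\geq1$ we have $W_0\approx_{C^4}(W_k)^{3^k}$.
\end{lemma}
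\begin{proof}
Consider the following slab, bracketed in two ways:
\begin{align*}
V&=(W_1W_1)(W_2W_2)\cdots(W_kW_k)\,W_k\\
 &=W_1\,(W_1W_2)(W_2W_3)\cdots(W_{k-1}W_k)(W_kW_k).
\end{align*}
Its width is $2(3^{-1}+\cdots+3^{-k})+3^{-k}=1$. By~\eqref{cancel} and
Lemma~\ref{rules}, we can replace all the bracketed pairs in either line by
flat slabs simultaneously, with constant $C$. The first line gives
$V\approx_CS_{1-3^{-k}}W_k$, and the second gives $V\approx_CW_1S_{2/3}$.
Since $3^k$ is odd, the same operation applies to
$$
(W_k)^{3^k}=(W_kW_k)^{(3^k-1)/2}\,W_k
$$
and gives $(W_k)^{3^k}\approx_CS_{1-3^{-k}}W_k$. Together with property 3, this
yields
\[
W_0\;\approx_C\;W_1S_{2/3}\;\approx_C\;V\;\approx_C\;S_{1-3^{-k}}W_k
\;\approx_C\;(W_k)^{3^k}.\qedhere
\]
\end{proof}

\subsection{The expanding map}
Choose $k\geq1$ with $3^k>C^4$, and let $M_k$ be the closure of $(W_k)^{3^k}$.
The diffeomorphism of Lemma~\ref{swindle} is the identity near the boundary.
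So it descends to a diffeomorphism $u\colon M\to M_k$ with
$\|Du(v)\|\geq C^{-4}\|v\|$ for all $v\in TM$.

On each of the $3^k$ copies of $W_k$ in $M_k$, the map $E^k(z)=3^kz$ is the
composite of the $k$ coverings $W_k\to W_{k-1}\to\cdots\to W_0$. Near the tori
that separate these copies, and near their image in $M$, the smooth structures
and the metrics are standard. Therefore $E^k\colon M_k\to M$ is smooth and
multiplies the length of every tangent vector by exactly $3^k$. The smooth map
$$
f=E^k\circ u\colon M\to M
$$
now satisfies
$$
\|Df(v)\|\geq3^kC^{-4}\|v\|>\|v\|
$$
for every non-zero $v\in TM$. By property 4 of Proposition~\ref{prop}, $M$ is a
$d$-dimensional fake torus, and the Theorem is proved. \hfill$\Box$

\begin{thebibliography}{FKS}
\bibitem[Ch]{Ch} A. V. \v{C}ernavski\u{\i}, {\it Local contractibility of the
homeomorphism group of a manifold.} Soviet Math. Dokl. 9 (1968), 1171--1174.

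\bibitem[EK]{EK} R. D. Edwards, R. C. Kirby, {\it Deformations of spaces of
imbeddings.} Ann. of Math. (2) 93 (1971), 63--88.

\bibitem[FG]{FG} F. T. Farrell, A. Gogolev, {\it Examples of expanding
endomorphisms on fake tori.} J. Topol. 7 (2014), 805--816; arXiv:1307.3223.

\bibitem[FJ]{FJ} F. T. Farrell, L. E. Jones, {\it Examples of expanding
endomorphisms on exotic tori.} Invent. Math. 45 (1978), 175--179.

\bibitem[FKS]{FKS} D. Fisher, B. Kalinin, R. Spatzier, {\it Global rigidity of
higher rank Anosov actions on tori and nilmanifolds,} with an appendix by
J. F. Davis. J. Amer. Math. Soc. 26 (2013), 167--198; arXiv:1110.0780.

\bibitem[Fr]{Fr} J. Franks, {\it Anosov diffeomorphisms.} Global Analysis,
Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[Gr]{Gr} M. Gromov, {\it Groups of polynomial growth and expanding
maps.} Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem[KS]{KS} R. C. Kirby, L. C. Siebenmann, {\it Foundational essays on
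topological manifolds, smoothings, and triangulations.} Ann. of Math. Studies
88, Princeton University Press, 1977.

\bibitem[Ma]{Ma} B. Mazur, {\it On embeddings of spheres.} Bull. Amer. Math.
Soc. 65 (1959), 59--65.

\bibitem[Sh]{Sh} M. Shub, {\it Endomorphisms of compact differentiable
manifolds.} Amer. J. Math. 91 (1969), 175--199.

\bibitem[Si]{Si} L. C. Siebenmann, {\it Topological manifolds.} Proceedings of
the International Congress of Mathematicians (Nice, 1970), Vol.~2,
Gauthier-Villars, 1971, 133--163.
\end{thebibliography}

\end{document}
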